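# A short proof that Boolean term orders extend the oriented matroid of $B_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maclagan proved that every generalized partial term order on the subsets of $[n]$ defines a one-element extension of the oriented matroid of the root system $B_n$. We replace her case analysis by a discrete intermediate value argument along a walk of at most three steps. The proof uses only the textbook localization criterion that she also uses. Two supplements show how to dispense with that criterion and characterize all the localizations.

## 1. The theorem

A *generalized partial term order* is a strict partial order $\prec$ on the subsets of $[n]=\{1,\dots,n\}$ such that

1. $A\prec B\iff A\cup D\prec B\cup D$ whenever $D\cap(A\cup B)=\emptyset$;
2. incomparable sets have the same predecessors and the same successors.

Boolean term orders are the special case in which $\prec$ is total and $\emptyset$ is least.

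Let $T=\{-1,0,1\}^n$. For $x\in T$ put $x^\pm=\{i:x_i=\pm1\}$ and

$$\mu_\prec(x)=\begin{cases}1&\text{if }x^-\prec x^+,\\-1&\text{if }x^+\prec x^-,\\0&\text{otherwise.}\end{cases}$$

This function is *odd*: $\mu_\prec(-x)=-\mu_\prec(x)$.

Let $B_n=\{e_i\}\cup\{e_i\pm e_j:i<j\}\subset\mathbb R^n$. A *root* is an element of $B_n\cup -B_n$. For $v\in\mathbb R^n$ write
$$\bar v=(\operatorname{sgn}(r\cdot v))_{r\in B_n}.$$
The cocircuits of the oriented matroid $\mathcal M(B_n)$ are the nonzero $\bar v$ of minimal support. They are indexed by $T\setminus\{0\}$ through $x\mapsto\bar x$, as we reprove in Lemma 2.

A *one-element extension* of an oriented matroid $\mathcal M$ is an oriented matroid of the same rank with one additional element, whose deletion gives $\mathcal M$. A sign function $\sigma$ on the cocircuits of $\mathcal M$ is a *localization* if some such extension has every $(X,\sigma(X))$ as a cocircuit. The localization and the extension determine each other [1, Proposition 7.1.4].

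**Theorem (Maclagan [7, Theorem 5.3]).** *For every generalized partial term order $\prec$, the map $\bar x\mapsto\mu_\prec(x)$ is a localization of $\mathcal M(B_n)$. Distinct orders give distinct localizations. Hence these orders are in bijection with a subset of the one-element extensions of $\mathcal M(B_n)$.*

### Previous work

A family $\mathcal W$ of sign vectors satisfies *weak elimination* if, whenever $X,Y\in\mathcal W$, $X\ne-Y$ and $X_qY_q=-1$, there is $Z\in\mathcal W$ with
$$Z_q=0\qquad\text{and}\qquad Z_f\in\{0,X_f,Y_f\}\ \text{ for all } f.$$
Maclagan starts from the following general fact, part of Las Vergnas's theory of extensions [5].

**Criterion [1, Corollary 7.1.9].** *An odd sign function $\sigma$ on the cocircuits of an oriented matroid is a localization if $\{X:\sigma(X)\ge0\}$ satisfies weak elimination.*

The work lies in verifying this hypothesis. She proves a lemma on combining inequalities and checks six elimination candidates coordinate by coordinate. She then distributes them over a case tree with five branches. Finally, two tables of nine rows choose a candidate in each branch, according to the root being eliminated.

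I know of no other published proof. The later papers [2, 3] pursue her questions on flips and facets.

### What is new

We join the two given cocircuits by a short walk, using only cocircuits with $\sigma\geq0$. No root can jump from positive to negative in one step, so a root with opposite signs at the two ends must vanish on the way. One walk serves all roots, which removes the tables. The coordinate checks are replaced by a single monotonicity observation. The vectors on the walk are among Maclagan's candidates; the contribution is this way of using them.

Section 2 is the complete proof. The remaining sections are supplements. Section 3 proves the Criterion for $\mathcal M(B_n)$ directly from the axioms, so that even this citation can be avoided. Section 4 shows that the one property of $\mu_\prec$ used in the proof characterizes localizations. No result of [7] is used.

## 2. The proof

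Call two vectors *disjoint* if their supports are disjoint. Call an odd function $\mu:T\to\{-1,0,1\}$ *sign-additive* if, for all disjoint $u,v\in T$,
$$\mu(u),\mu(v)\ge0\quad\Longrightarrow\quad\mu(u+v)=\max\{\mu(u),\mu(v)\}.\tag{A}$$
For disjoint $u,v$ we then also have
$$\mu(u+v)\ge0\ge\mu(v)\quad\Longrightarrow\quad\mu(u)\ge0,\tag{B}$$
since otherwise (A), applied to $-u$ and $-v$, would give $\mu(u+v)=-1$. Condition (A) is a weak form of the addition rule familiar in comparative probability [4, 7].

**Lemma 1.** *The function $\mu_\prec$ determines $\prec$ and is sign-additive.*

*Proof.* Let $h(A)$ be the number of predecessors of $A$. If $A\prec B$, then $h(A)<h(B)$. If $A$ and $B$ are incomparable, then $h(A)=h(B)$ by axiom 2. Cancelling $A\cap B$ by axiom 1, we obtain
$$\mu_\prec(\mathbf 1_B-\mathbf 1_A)=\operatorname{sgn}\bigl(h(B)-h(A)\bigr)\qquad\text{for all }A,B\subseteq[n].$$
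So $\mu_\prec$ determines $\prec$. For disjoint $u,v$, consider the sequence of sets
$$u^-\cup v^-,\qquad u^+\cup v^-,\qquad u^+\cup v^+.$$
The two increments of $h$ have signs $\mu_\prec(u)$ and $\mu_\prec(v)$, and their sum has sign $\mu_\prec(u+v)$. This gives (A). ∎

For $v\in\mathbb R^n$ and $t>0$, let $[v]_t\in T$ have $i$th coordinate $\operatorname{sgn}v_i$ if $|v_i|\ge t$, and $0$ otherwise. The nonzero vectors $[v]_t$ are the *layers* of $v$.

**Lemma 2.**

(a) *If $r$ is a root and $r\cdot v\ge0$, then $r\cdot[v]_t\ge0$.*

(b) *If $x\in T\setminus\{0\}$ and $\operatorname{supp}\bar v\subseteq\operatorname{supp}\bar x$, then $v\in\mathbb Rx$. The cocircuits of $\mathcal M(B_n)$ are exactly the $\bar x$ with $x\in T\setminus\{0\}$.*

*Proof.* (a) The inequality has the form $\pm v_i\ge0$ or $\pm v_i\ge\pm v_j$. It is preserved when one odd nondecreasing function is applied to all coordinates.

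(b) The roots $e_i$ with $x_i=0$, and $x_ie_i-x_je_j$ with $i\ne j$ and $x_ix_j\ne0$, vanish on $x$. Hence they vanish on $v$, which forces $v\in\mathbb Rx$. In particular $\bar x$ has minimal support.

Conversely, any $v\ne0$ has a layer $x$, and (a), applied to $\pm r$, gives $\operatorname{supp}\bar x\subseteq\operatorname{supp}\bar v$. If $\bar v$ is a cocircuit, the supports are equal, so $\bar v=\pm\bar x$. ∎

For $u,v\in\mathbb R^n$ define
$$K(u,v)=\{w: r\cdot w\ge0\text{ for every root }r\text{ with }r\cdot u\ge0\text{ and }r\cdot v\ge0\}.$$
This is a convex cone containing $u$ and $v$. By Lemma 2(a), it is closed under $w\mapsto[w]_t$. Membership $w\in K(u,v)$ says exactly that $\bar w_r\in\{0,\bar u_r,\bar v_r\}$ for all $r\in B_n$.

**Lemma 3.** *Let $\mu$ be sign-additive, and let $N=\{z\in T\setminus\{0\}:\mu(z)\ge0\}$. Suppose that $x,y\in N$, that $x\ne-y$, and that a root $q$ satisfies $(q\cdot x)(q\cdot y)<0$. Then $q\cdot z=0$ for some $z\in N\cap K(x,y)$.*

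*Proof.* Write
$$x=p+a+s,\qquad y=p+b-s$$
with $p,a,b,s\in T$ pairwise disjoint. Thus $p$ is the part of $x$ where $x$ and $y$ agree, and $s$ is the part where they are opposite.

Exchanging $x$ and $y$ negates $s$, so we may assume $\mu(s)\le0$. We may also assume $x\ne s$: if $x=s$, then $\mu(s)=0$ and $y\ne-s$, and we exchange once more.

Consider the walk
$$\begin{cases}x,\ \ p,\ \ y&\text{if }\mu(p)>0,\\ x,\ \ p+a,\ \ y+a,\ \ y&\text{if }\mu(p)\le0.\end{cases}$$

*The walk stays in $N$.* This is clear in the first case. In the second, (B) lets us remove first $s$ and then $p$ from $x$, giving $\mu(p+a)\ge0$ and $\mu(a)\ge0$. Then (A) gives $\mu(y+a)\ge0$. Neither $p+a=x-s$ nor $y+a$ is zero.

*The walk stays in $K(x,y)$.* Indeed,
$$p=[2x+y]_3,\qquad p+a=[2x+y]_2,\qquad y+a=[x+2y]_1.$$

*The walk meets $q^\perp$.* Of any two consecutive terms, one is obtained from the other by setting some coordinates to zero. Both are therefore layers of their sum. By Lemma 2(a), applied to $q$ or $-q$, the root $q$ cannot be positive on one and negative on the other. Since $q$ has opposite signs at the two ends, it vanishes on some term. ∎

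**Proof of the Theorem.** By Lemmas 1–3, the cocircuits $\bar x$ with $\mu_\prec(x)\ge0$ satisfy weak elimination. By the Criterion, $\bar x\mapsto\mu_\prec(x)$ is a localization. By Lemma 1, it determines $\prec$. ∎

## 3. Supplement: dispensing with the Criterion

We now construct the extension explicitly, for any sign-additive $\mu$. We use the defining axioms [1, Definition 3.2.1]. A family of nonzero sign vectors is the set of cocircuits of an oriented matroid if:

- it is closed under negation;
- it satisfies weak elimination;
- $\operatorname{supp}X\subseteq\operatorname{supp}Y$ implies $X=\pm Y$ for members $X,Y$.

The cocircuits of a deletion are the nonzero restrictions of cocircuits that have minimal support.

Let
$$F(v)=\int_0^\infty\mu([v]_t)\,dt.$$
This is the signed version of the Lovász extension [6, 8]. It agrees with $\mu$ on $T$ and satisfies $F(\lambda v)=\lambda F(v)$ for all real $\lambda$. The value $F(v)$ is a combination, with positive coefficients, of the values of $\mu$ on the layers of $v$.

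The function $F$ is continuous. Indeed, $[u]_t=[v]_t$ unless $t$ or $-t$ lies between $u_i$ and $v_i$ for some $i$, so $|F(u)-F(v)|\le2\|u-v\|_1$.

Put $\hat v=(\bar v,\operatorname{sgn}F(v))$ and $\mathcal V=\{\hat v:v\ne0\}$. Order sign vectors by $X\le Y$ if $X_f\in\{0,Y_f\}$ for all $f$.

**Proposition 4.** *The minimal members of $\mathcal V$ are the cocircuits of a one-element extension of $\mathcal M(B_n)$ with localization $\bar x\mapsto\mu(x)$.*

*Proof.* **Step 1: $\mathcal V$ satisfies weak elimination.** Let $\hat u\ne-\hat v$ have opposite nonzero signs in coordinate $q$, and put $K=K(u,v)$. The segment from $u$ to $v$ avoids $0$. By continuity it has an interior point $w$ with $\hat w_q=0$.

Since $w\in K$, the vector $\hat w$ is as required unless its last sign is nonzero and differs from the last signs of both $\hat u$ and $\hat v$. After negating $u,v,w$ if necessary, we are left with
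$$F(w)<0,\qquad F(u)\ge0,\qquad F(v)\ge0.$$
In particular $q\in B_n$.

Choose layers $x$ of $u$ and $y$ of $v$ that maximize $\mu$. Then $x,y\in N\cap K$. We can arrange that $x\ne-y$. For if $x=-y$, both maxima are $0$, so $\mu$ vanishes on all layers of $u$ and $v$, and any pair of layers may be chosen. If every pair were opposite, $u$ and $v$ would each have just one layer, and $v$ would be a negative multiple of $u$, which is excluded.

There is now a vector $z\in N\cap K$ with $q\cdot z=0$. Either $x$ or $y$ is one, or else $q$ has opposite signs on them by Lemma 2(a). In that case Lemma 3 supplies $z$ in $K(x,y)\subseteq K$.

If $F(u)>0$ or $F(v)>0$, then $\hat z$ is as required. Otherwise $F(u)=F(v)=0$, so $\bar u\ne-\bar v$. Some root $r$ is then nonnegative on both $u$ and $v$ and positive on at least one. Thus $r\cdot w>0$ and $r\cdot z\ge0$, so the segment from $w$ to $z$ avoids $0$. It lies in $K\cap q^\perp$. Since $F(w)<0\le F(z)$, it contains a point $z'$ with $F(z')=0$, and $\widehat{z'}$ is as required.

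**Step 2: the axioms.** This step is standard; compare [1, §3.2]. The set $\mathcal C$ of minimal members of $\mathcal V$ consists of nonzero vectors, is closed under negation, and inherits weak elimination.

Suppose that $Y\in\mathcal C$ and that some $X\in\mathcal V\setminus\{\pm Y\}$ has $\operatorname{supp}X\subseteq\operatorname{supp}Y$. Choose such an $X$ with the fewest coordinates $f$ satisfying $X_fY_f=-1$. There is at least one such coordinate, because $Y$ is minimal. Eliminating it between $X$ and $Y$ gives another such $X$ with fewer of them, a contradiction. So $\mathcal C$ satisfies the axioms.

**Step 3: the deletion.** For $x\in T\setminus\{0\}$, Lemma 2(b) shows that $\hat v\le\hat x$ forces a nonzero $v$ to be a positive multiple of $x$. Hence $\hat x=(\bar x,\mu(x))$ lies in $\mathcal C$.

The restrictions to $B_n$ of the members of $\mathcal C$ all have the form $\bar v\ne0$, and they include every cocircuit of $\mathcal M(B_n)$. So the new element is not a coloop, and deleting it gives $\mathcal M(B_n)$. ∎

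## 4. Supplement: all localizations

Not every localization comes from a term order [7, Remark 5.6]. Condition (A) describes them all.

**Proposition 5.** *For an odd function $\mu:T\to\{-1,0,1\}$, the map $\bar x\mapsto\mu(x)$ is a localization of $\mathcal M(B_n)$ if and only if $\mu$ is sign-additive.*

*Proof.* Sufficiency was proved above. For necessity we use strong elimination [1, Theorem 3.2.5]: when eliminating between cocircuits $X$ and $Y$, one may also require $Z_f\ne0$ for one prescribed $f$ with $X_f+Y_f\ne0$.

Let $u,v\in T$ be disjoint with $\mu(u),\mu(v)\ge0$, and put $m=\max\{\mu(u),\mu(v)\}$. We may assume that $u$ and $v$ are nonzero. Choose $i\in\operatorname{supp}u$ and $j\in\operatorname{supp}v$. The root $q=u_ie_i-v_je_j$ satisfies $q\cdot u=1$ and $q\cdot v=-1$.

In the extension, eliminate the coordinate $\pm q$ between $(\bar u,\mu(u))$ and $(\bar v,\mu(v))$, keeping the last coordinate nonzero if $m=1$. The resulting cocircuit restricts to a nonzero covector of $\mathcal M(B_n)$. It therefore has the form $(\bar w,m)$ with $0\ne w\in K(u,v)$ and $q\cdot w=0$.

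Every root that vanishes on $u$ and $v$ vanishes on $w$. As in Lemma 2(b), this gives $w=\alpha u+\beta v$. The root $u_ie_i$ gives $\alpha\ge0$, and $q\cdot w=0$ gives $\alpha=\beta$. Thus $\bar w=\overline{u+v}$. The cocircuits $(\overline{u+v},m)$ and $(\overline{u+v},\mu(u+v))$ have nested supports and are not opposite, so $m=\mu(u+v)$. ∎

One could also approach Proposition 5 through Las Vergnas's theorem that localizations can be tested on contractions of rank two [1, Theorem 7.1.8]. That route leaves the passage from rank two to arbitrary pairs of cocircuits to the general theorem. The walk in Lemma 3 makes this passage directly.
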